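# Partial representations of finite-dimensional Hopf algebras, and finiteness of module categories in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves, Batista and Vercruysse conjectured that the algebra $H_{par}$, which governs the partial representations of a Hopf algebra $H$, is finite-dimensional and semisimple whenever $H$ is semisimple. We prove this in characteristic zero. In every positive characteristic we show that finite-dimensionality remains true and semisimplicity fails. For an arbitrary finite-dimensional $H$, we prove that $H_{par}$ is a Noetherian PI algebra and classify its simple modules. A main ingredient is that a fusion category over an algebraically closed field of any characteristic has only finitely many indecomposable semisimple module categories.

## 1. Introduction

Partial Hopf actions [CJ] and their twisted versions [ABDP] were introduced to carry the theory of partial group actions over to Hopf algebras. The universal object of this theory is the algebra $H_{par}$ of [ABV1]. It is generated by symbols $[h]$, linear in $h\in H$, subject to $[1]=1$ and
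$$[h][l_{(1)}][Sl_{(2)}]=[hl_{(1)}][Sl_{(2)}],\qquad [h_{(1)}][Sh_{(2)}][l]=[h_{(1)}][S(h_{(2)})l].$$
Its modules are the *partial $H$-modules*. For finite-dimensional $H$, it is a Hopf algebroid over the subalgebra $A_{par}$ generated by the elements $[h_{(1)}][Sh_{(2)}]$. The algebras in its module category are the symmetric partial actions.

### Previous results

For a finite group, $(kG)_{par}$ is the algebra of a finite groupoid [DEP], and its simple modules are known [DZ]. For Sweedler's four-dimensional Hopf algebra, $H_{par}$ is already infinite-dimensional [ABV1]. This led to the following.

**Conjecture** [ABV2, Conjecture 2.8]. *If $H$ is finite-dimensional and semisimple, then so is $H_{par}$.*

Beyond group algebras, the conjecture was checked in examples, including by computer for the duals of $kS_3$, $kD_8$ and $kQ_8$ [BHSV]. That paper also describes the one-dimensional partial comodules and conjectures a classification of the finite-dimensional simple ones. Further results concern connected and smash product Hopf algebras [FHA], pointed Hopf algebras [AAB, BHV], and one-dimensional partial actions [CDHM].

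### New results

**Theorem A.** *Let $H$ be a finite-dimensional Hopf algebra over a field $k$.*

1. *If $H$ is semisimple or cosemisimple, then $H_{par}$ is finite-dimensional.*
2. *If $H$ is semisimple and cosemisimple, then $H_{par}$ and $A_{par}$ are semisimple. In particular, the conjecture holds in characteristic zero.*
3. *If $\operatorname{char}k>0$, there is a finite group $G$ such that $(k^G)_{par}$ is not semisimple, although $k^G=(kG)^*$ is.*

An *admissible pair* $(A,a)$ is a finite-dimensional $H$-simple $H$-module algebra $A$, together with a nonzero central idempotent $a$ such that $H\triangleright a$ generates $A$ as an algebra. There is at most one isomorphism between two admissible pairs. Let $\mathcal P$ be a set of representatives of their isomorphism classes.

**Theorem B.** *Let $H$ be any finite-dimensional Hopf algebra. In parts 2–4, let $k$ be algebraically closed.*

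1. *$H_{par}$ is left and right Noetherian and satisfies a polynomial identity.*
2. *The simple partial $H$-modules are, without repetition, the spaces $aN$ with $[h]y=a(hy)$. Here $(A,a)\in\mathcal P$, and $N$ runs over the simple $A\#H$-modules.*
3. *We have $\dim aN=\dim N\cdot\dim(aA)/\dim A$. If $H\ne k$, every simple partial module has dimension at most $\dim H-1$.*
4. *If $H$ is semisimple and cosemisimple, then $\mathcal P$ is finite and*
$$H_{par}\cong\prod_{\mathcal P}a(A\#H)a,\qquad A_{par}\cong\prod_{\mathcal P}aA,\qquad \dim H_{par}=\dim H\sum_{\mathcal P}\frac{(\dim aA)^2}{\dim A}.$$

For $H=kG$ with $|G|=n>1$, admissible pairs correspond to translation orbits of nonempty subsets of $G$. Part 4 then gives the dimension $2^{n-2}(n+1)$ of [DEP]. The complement of a point shows that the bound in part 3 is sharp.

An algebra in a finite tensor category is a *division algebra* if it is simple as a right module over itself.

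**Theorem C.** *Let $\mathcal C$ be a fusion category over an algebraically closed field of any characteristic. Up to isomorphism or equivalence, $\mathcal C$ has finitely many division algebras, finitely many indecomposable semisimple module categories, and finitely many tensor functors to any given fusion category.*

In characteristic zero, Theorem C is part of Ocneanu rigidity [ENO]. In positive characteristic, finiteness results were known under nondegeneracy or separability hypotheses ([ENO, §9], [AGP]) and for coideal subalgebras [Sk2]. Without such hypotheses, infinitesimal rigidity is false: the graded algebra $k[\mathbb Z/p]$ deforms along $H^2(\mathbb Z/p,k)\neq0$. We show instead that the moduli space is both affine and projective.

Section 8 gives applications to weak Hopf algebras, to the two conjectures of [BHSV], and to the partial cocycles of [ABDP].

## 2. Conventions and quoted results

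Throughout, $H$ is finite-dimensional, so $S$ is bijective. The construction of $H_{par}$ commutes with field extensions, and these preserve semisimplicity and cosemisimplicity of $H$. The conclusions of A(1), A(2) and B(1) descend from $\bar k$ to $k$. We therefore assume that **$k$ is algebraically closed**, except at the end of the proof of A(3).

An *$H$-ideal* is an $H$-stable two-sided ideal. A nonzero module algebra is *$H$-simple* if it has no nonzero proper $H$-ideal. It is *$H$-prime* if products of nonzero $H$-ideals are nonzero. Passing to $A^{op}$ and $H^{cop}$ interchanges left and right. We use the following results.

**(F1)** [ABV2, Theorem 4.3] Every partial $H$-module has the form $TN$, with $[h]y=T(hy)$. Here $N$ is an $H$-module and $T$ is an idempotent linear operator commuting with all the operators $h_{(1)}TS(h_{(2)})$.

**(F2)** [Sk1, Theorem 7.6] Let $A$ be an Artinian $H$-simple module algebra, and let $N$ be an $A\#H$-module that is finitely generated over $A$. Then $N^l$ is free over $A$ for some $l\geq1$.

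**(F3)** An Artinian $H$-prime algebra is $H$-simple [SV, Lemma 4.2]. If $H$ is cosemisimple, a finite-dimensional $H$-simple algebra is semisimple [Sk1, Theorem 5.2].

**(F4)** [Er] An $H$-prime PI algebra has an Artinian classical quotient ring $Q$. The action extends to $Q$, and $Q$ is $H$-simple.

**(F5)** [MR, Chapter 13] A finitely generated PI algebra has finite-dimensional simple modules and nil Jacobson radical. If it is algebraic over $k$, it is finite-dimensional. Matrix algebras over PI algebras are PI.

**(F6)** [LR, EG] If $H$ is semisimple and cosemisimple, then $S^2=\mathrm{id}$ and the normalized integral of $H$ is cocommutative. In characteristic zero, semisimple implies cosemisimple.

**(F7)** [MFK, Chapter 1 and its appendix] In any characteristic, the invariants of a reductive group acting on an affine variety are finitely generated and separate closed orbits.

## 3. $H_{par}$ as a corner of a smash product

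Take the tensor algebra of the left regular $H$-module, and let $x$ be the element $1_H$ in degree one. Let $\widetilde B$ be its quotient by the $H$-ideal generated by the commutators $[x,h\triangleright x]$. Then $\widetilde B$ is a finitely generated, connected graded $H$-module algebra in which $x$ is central.

Let $B$ be the quotient of $\widetilde B$ by the $H$-ideal generated by $x^2-x$, and let $e$ be the image of $x$. For any central idempotent $a$ of an $H$-module algebra $A$, there is a unique morphism of module algebras $B\to A$ with $e\mapsto a$. Put $\Gamma=B\#H$.

The next proposition is a reformulation of the dilation theorem (F1).

**Proposition 3.1.** *The map $[h]\mapsto ehe$ is an isomorphism $H_{par}\cong e\Gamma e$. It takes $A_{par}$ onto $eB$.*

*Proof.* In $\Gamma$, the element $h_{(1)}eS(h_{(2)})=h\triangleright e$ commutes with $e$. Hence
$$ehe\,(l\triangleright e)\,e=eh\,(l\triangleright e)\,e,\qquad e\,(h\triangleright e)\,ele=e\,(h\triangleright e)\,le.$$
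These are the defining relations of $H_{par}$, so we obtain a homomorphism. It is onto because $H$ and $e$ generate $\Gamma$. It sends the generators of $A_{par}$ to the generators $e(h\triangleright e)$ of $eB$.

Write the regular $H_{par}$-module as $TN$, as in (F1). Give $\operatorname{End}N$ the adjoint action. Then $T$ is central in the module subalgebra that it generates. So $N$ is a $\Gamma$-module on which $e$ acts as $T$. The faithful action of $H_{par}$ on $TN$ thus factors through $e\Gamma e$, which proves injectivity. ∎

## 4. Proof of Theorem B(1)

In this section, $A$ is a quotient of $\widetilde B$ by an $H$-ideal. The counting argument in the next lemma is Regev's codimension method. Compare [BL].

**Lemma 4.1.** *Every $H$-stable one-sided ideal of $A$ is two-sided, and $A$ is PI.*

*Proof.* Since $x$ is central, for $b\in A$ we have
$$b\,(h\triangleright x)=h_{(2)}\triangleright\big((S^{-1}h_{(1)}\triangleright b)\,x\big)=(h_{(2)}\triangleright x)\,\big(h_{(3)}S^{-1}(h_{(1)})\triangleright b\big).$$
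So the image of $A\#H$ in $\operatorname{End}A$ contains right multiplication by every generator of $A$, and hence by every element. It follows that stable left ideals are two-sided. The statement for right ideals is symmetric.

Let $u_1,\dots,u_n$ be a basis of $H$. By the preceding paragraph, there are linear maps $\varphi_i:A\to A$ with
$$bc=\sum_i\varphi_i(c)\,(u_i\triangleright b)\qquad(b,c\in A).\tag{1}$$
For $\sigma\in S_m$ and $g_1,\dots,g_m\in H$, consider the multilinear function $(g_1\triangleright c_{\sigma1})\cdots(g_m\triangleright c_{\sigma m})$ of $(c_1,\dots,c_m)\in A^m$. Use (1) to move the factor containing $c_1$ to the front, and expand the action on the factors it has passed using the coproduct. Repeat with $c_2,\dots,c_m$. This expresses the function as a linear combination of the $n^{2m}$ functions
$$\varphi_{i_1}(u_{j_1}\triangleright c_1)\cdots\varphi_{i_m}(u_{j_m}\triangleright c_m).$$
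When $m!>n^{2m}$, the functions $c_{\sigma1}\cdots c_{\sigma m}$ are therefore linearly dependent. Such a dependence is a polynomial identity. ∎

**Lemma 4.2.** *If $A$ has the ascending chain condition on $H$-ideals, then $A$ is left Noetherian.*

*Proof.* By Noetherian induction, we may assume that $A\ne0$ and that $A/I$ is left Noetherian for every nonzero $H$-ideal $I$. If $U\subseteq A$ is a finite-dimensional $H$-submodule, then $AU$ is an $H$-ideal by Lemma 4.1. The chain condition thus shows that every $H$-ideal is finitely generated as a left ideal.

Suppose $IJ=0$ for nonzero $H$-ideals $I,J$. Then $J$ is a finitely generated $A/I$-module. So $J$ and $A/J$ are Noetherian, and we are done.

Otherwise $A$ is $H$-prime. Let $Q$ be as in (F4), and put $F=A\#H\subseteq Q\#H$. Since $F$ is free as a right $A$-module, it suffices to show that $F$ is left Noetherian.

Let $M_1\subseteq M_2\subseteq\cdots$ be left ideals of $F$. The spaces $QM_i$ are left ideals of the Artinian ring $Q\#H$. After discarding finitely many terms, we may assume they all equal $QM_1$. By (F2), $(Q\#H)/QM_1$ is projective over $Q$. So there is a $Q$-linear projection $\pi$ of $Q\#H$ onto $QM_1$. The finitely generated $A$-module $\pi(F)=A\pi(H)$ contains every $M_i$.

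Choose a finite-dimensional $H$-submodule $U\subseteq Q$ with $\pi(H)\subseteq UM_1$, and put
$$I=\{c\in A:cU\subseteq A\}.$$
This left ideal is nonzero, since $U$ has a common left denominator. It is $H$-stable because $(h\triangleright c)u=h_{(1)}\triangleright\big(c\,(Sh_{(2)}\triangleright u)\big)$. So it is an $H$-ideal, and
$$I\pi(F)=I\pi(H)\subseteq IUM_1\subseteq M_1.$$
Thus $\pi(F)/M_1$ is a finitely generated module over the left Noetherian ring $A/I$, and the chain stops. ∎

*Proof of B(1).* We claim that every graded $H$-ideal of $\widetilde B$ is finitely generated as an ideal. Otherwise, Zorn's lemma gives a maximal counterexample $P$. Then $A=\widetilde B/P$ has the chain condition on graded $H$-ideals. By passing to leading forms, it has the chain condition on all $H$-ideals. So $A$ is left Noetherian by Lemma 4.2.

A connected graded left Noetherian algebra is finitely presented, because its space of minimal relations $\operatorname{Tor}_2^A(k,k)$ is finite-dimensional. Hence $P$ is finitely generated, a contradiction.

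Leading forms and Lemma 4.2 now show that $\widetilde B$ is left Noetherian. By symmetry it is right Noetherian. Thus $B$ is Noetherian and PI. The algebra $\Gamma$ is free of finite rank over $B$ on each side. It is therefore Noetherian, and it embeds in a matrix algebra over $B$, so it is PI. Both properties pass to $e\Gamma e$. ∎

## 5. Proof of Theorem B(2) and B(3)

As for any idempotent, $N\mapsto eN$ is a bijection from the simple $\Gamma$-modules with $eN\ne0$ to the simple $e\Gamma e$-modules, up to isomorphism.

Let $N$ be such a $\Gamma$-module. It is finite-dimensional by (F5). Its annihilator $P$ in $B$ is an $H$-ideal. For every $H$-ideal $I$, the $\Gamma$-submodule $IN$ is $0$ or $N$. Hence $A=B/P$ is $H$-prime, and so is $H$-simple by (F3). If $a$ is the image of $e$, then $(A,a)$ is admissible and $N$ is a simple $A\#H$-module.

Conversely, an admissible pair gives a surjection $B\to A$, whose kernel determines the pair. By $H$-simplicity, $A$ acts faithfully on every nonzero $A\#H$-module $N$. So $aN\ne0$, and the construction above recovers $(A,a)$ from $N$. This proves B(2).

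The dimension formula follows from the freeness of $N^l$ in (F2). By Lemma 4.1,

> **(∗)** if $(A,a)$ is admissible, then $A$ has no nonzero proper $H$-stable one-sided ideal. In particular, $A$ is a division algebra in $\operatorname{Rep}H$.

So $A$ is a simple $A\#H$-module. Burnside's theorem gives $(\dim A)^2\le\dim A\cdot\dim H$, that is, $\dim A\le\dim H$. For any simple $N$, it then gives
$$(\dim N)^2\le\dim A\cdot\dim H\le(\dim H)^2.$$
If $a\ne1$, then $\dim aN<\dim N\le\dim H$. If $a=1$, then $A=k$ and $(\dim N)^2\le\dim H$. This proves B(3). ∎

## 6. Proof of Theorem C

Let $d$ denote Frobenius–Perron dimension in $\mathcal C$. The following lemma is a categorical form of the Bergman–Isaacs theorem. See [BL] for Hopf algebras and [CSZ] for a general theory of the radical. We give a direct proof.

**Lemma 6.1.** *A non-unital associative algebra $I$ in $\mathcal C$ with $\operatorname{Hom}(\mathbf 1,I)=0$ is nilpotent.*

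*Proof.* Let $E=\mathbf 1\oplus I$ be the unitalization. The real Grothendieck ring of $\mathcal C$ acts on the real Grothendieck group of right $E$-modules. Summing over the simple objects $Y$, put
$$\rho=\frac{\sum_Yd(Y)[Y]}{\sum_Yd(Y)^2}.$$
This is the normalized regular element, so $\rho^2=\rho$ and $d(\rho)=1$.

Call a simple $E$-module $L$ *trivial* if $LI=0$. Let $f$ be the linear functional that vanishes on trivial simple modules and equals $d$ on the other simple modules. If $L$ is trivial, then $f(\rho L)=0$.

If $L$ is not trivial, choose a simple $Y$ with $\operatorname{Hom}(\mathbf 1,Y\otimes L)\ne0$. This gives a nonzero module map $E\to Y\otimes L$. Its kernel does not contain $\mathbf 1$, so it lies in $I$. Thus $Y\otimes L$ has the trivial composition factor $E/I$, and
$$f(\rho L)<d(\rho L)=d(L)=f(L).$$

Now let $L$ be any simple module. Write $\rho L=\sum c_iL_i$ with $L_i$ simple and $c_i>0$. Since $\rho^2=\rho$, we have $\sum c_if(\rho L_i)=\sum c_if(L_i)$. The strict inequality forces every $L_i$ to be trivial. But $L$ occurs among the $L_i$, through the term $Y=\mathbf 1$. So $I$ kills every composition factor of $E$, and $I$ is nilpotent. ∎

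If $A$ is a division algebra, then $\operatorname{Hom}(\mathbf 1,A)=\operatorname{End}_A(A)=k$. Let $r=\dim\operatorname{Hom}(Y,A)=\dim\operatorname{Hom}_A(Y\otimes A,A)$. Then $A^r$ is a quotient of $Y\otimes A$, so $r\le d(Y)$. Hence only finitely many objects underlie division algebras.

Fix such an object $A=\mathbf 1\oplus A'$, with $\operatorname{Hom}(\mathbf 1,A')=0$. We may assume $A'\ne0$. Let $\lambda:A\to\mathbf 1$ be the projection. Let $X\subseteq\operatorname{Hom}(A\otimes A,A)$ be the reduced affine variety of associative multiplications whose unit is the given inclusion of $\mathbf 1$. The group $\mathbf G=\operatorname{Aut}_{\mathcal C}(A')$ is a product of general linear groups. It acts on $X$ by
$$g\cdot m=g\,m\,(g^{-1}\otimes g^{-1}),$$
and its orbits are the isomorphism classes. We form the quotient with respect to a character, as in [Ki].

For an endomorphism of an object of $\mathcal C$, let $\det$ be the product of its determinants on the multiplicity spaces. The pairing $\lambda m$ defines a morphism $\beta_m:A\to A^\vee$ to the appropriate dual. Its kernel is the largest right ideal contained in $A'$. Every proper right ideal is contained in $A'$. Hence $(A,m)$ is a division algebra exactly when $\beta_m$ is invertible.

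Fix an isomorphism $A^\vee\cong A$ and put $\delta(m)=\det\beta_m$. Then
$$\delta(g\cdot m)=\det(g)^{-2}\delta(m),$$
and the division algebras form the affine open set $X_\delta=\{\delta\neq0\}$. Define
$$R=\bigoplus_{r\ge0}R_r,\qquad R_r=\{f\in k[X]:f(g\cdot m)=\det(g)^{-2r}f(m)\}.$$
This is the invariant ring of $X\times\mathbb A^1$, where $\mathbf G$ acts on $\mathbb A^1$ by $\det^2$. It is finitely generated by (F7).

**Step 1: $R_0=k$.** Act by the scalar $t^{-1}$ on $A'$ and let $t\to0$. Every $m$ tends to the single multiplication with $A'A'=0$. So invariant functions are constant, and $\operatorname{Proj}R$ is projective over $k$.

**Step 2: if $\delta(m)=0$, then $f(m)=0$ for all $f\in R_r$ with $r>0$.** The right ideal $I=\ker\beta_m$ is nonzero, and it is nilpotent by Lemma 6.1. The two-sided ideal $AI$ is then nilpotent. Its last nonzero power is an ideal $J\subseteq A'$ with $J^2=0$.

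Write $A=J\oplus W$ with $\mathbf 1\subseteq W$. Let $g_t$ act by $t$ on $J$ and by $1$ on $W$. Then $g_t\cdot m$ is obtained from $m$ by multiplying the component $W\otimes W\to J$ by $t$. So $f(g_t\cdot m)$ is a polynomial in $t$. It also equals $t^{-2r\ell}f(m)$, where $\ell>0$ is the length of $J$. Hence $f(m)=0$.

**Step 3: $k[X_\delta]^{\mathbf G}$ is finite-dimensional.** Let $f\in R_r$ with $r>0$. By Step 2 and the Nullstellensatz, $f^s=\delta q$ for some $s\geq1$ and $q\in k[X]$. The function $qf$ equals $f^{s+1}/\delta$ on $X_\delta$ and vanishes elsewhere, so it lies in $R_{r(s+1)-1}$. Thus $f^{s+1}\in\delta R$. It follows that
$$\operatorname{Proj}R=\operatorname{Spec}R[\delta^{-1}]_0 .$$
Similarly, if $q/\delta^s$ is an invariant function on $X_\delta$, then $q\delta\in R_{s+1}$. So $R[\delta^{-1}]_0=k[X_\delta]^{\mathbf G}$. An affine scheme that is projective over $k$ is finite, which proves the claim.

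**Step 4: every orbit in $X_\delta$ is closed in $X_\delta$.** Let $\sigma$ be an automorphism of the division algebra $(A,m)$. Twisting the left action by $\sigma$ gives a simple bimodule ${}_\sigma A$, which is a quotient of the free bimodule $A\otimes A$. An isomorphism ${}_\sigma A\cong{}_\tau A$ is a right module automorphism of $A$. It is therefore a scalar, and so $\sigma=\tau$.

Since $A\otimes A$ has finite length, there are only finitely many $\sigma$. All orbits in $X_\delta$ thus have dimension $\dim\mathbf G$, and so they are closed in $X_\delta$.

By Steps 3 and 4 and (F7), $X_\delta$ has finitely many orbits. So $\mathcal C$ has finitely many division algebras.

Every indecomposable semisimple module category is equivalent to the category $\mathcal C_A$ of right modules over a division algebra. One takes for $A$ the internal endomorphism algebra of a simple object (Ostrik's theorem, [EGNO, §7.10]). This gives the second assertion.

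Finally, a tensor functor $F:\mathcal C\to\mathcal D$ makes $\mathcal D$ an indecomposable module category over the fusion category $\mathcal C\boxtimes\mathcal D^{rev}$. It has the distinguished simple object $\mathbf 1$. Up to equivalence, there are finitely many module categories of this kind with a distinguished simple object. An equivalence between those of $F$ and $F'$ that preserves $\mathbf 1$ is isomorphic to the identity as a right $\mathcal D$-module functor. Its $\mathcal C$-module structure is then a monoidal isomorphism $F\cong F'$. This proves Theorem C. ∎

**Corollary 6.2.** *If $H$ is semisimple or cosemisimple, then $\operatorname{Rep}H$ has finitely many division algebras up to isomorphism.*

*Proof.* Only the cosemisimple case remains. Put $\mathcal E=\operatorname{Rep}H$. It is Morita equivalent to the fusion category $\operatorname{Rep}H^*$, up to reversing the tensor product. Morita equivalence gives a bijection between indecomposable exact module categories [EGNO, §7.12]. So $\mathcal E$ has finitely many of these, each with finitely many simple objects.

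Let $A$ be a division algebra in $\mathcal E$, and let $M\in\mathcal E_A$. The functor $\operatorname{Hom}_{\mathcal E_A}(H\otimes M,-)\cong\operatorname{Hom}_A(M,-)$ is exact by (F2). So $\mathcal E_A$ is an exact module category. It is indecomposable, being generated by its simple object $A$. The algebra $A$ is the internal endomorphism algebra of that object, so there are finitely many possibilities for it. ∎

## 7. Proof of Theorem A and Theorem B(4)

*Proof of A(1).* By (∗) and Corollary 6.2, finitely many module algebras occur in admissible pairs. Each has finitely many central idempotents, so $\mathcal P$ is finite. The finite-dimensional $H$-simple quotients of $B$ are given by $\mathcal P$, together with the quotient $k$ in which $e=0$.

Let $P$ be a primitive ideal of $B$. It has finite codimension by (F5). The largest $H$-ideal inside $P$ is the kernel of $B\to\operatorname{Hom}(H,B/P)$. The quotient by this kernel is finite-dimensional and $H$-prime, hence $H$-simple by (F3).

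So $B$ has finitely many primitive ideals, and its Jacobson radical has finite codimension. The radical is nil, so $B$ is algebraic. By (F5), $B$ is finite-dimensional, and hence so is $e\Gamma e$. ∎

The next lemma is an equivariant Wedderburn theorem, as in [ŞV]. We include a proof.

**Lemma 7.1.** *Let $H$ be semisimple and cosemisimple. Let $E\to A$ be a surjection of finite-dimensional module algebras, with $A$ semisimple and with kernel $J$ of square zero. Then it has an $H$-linear algebra section.*

*Proof.* Let $t$ be the normalized integral. For a bimodule map $f$ between $H$-equivariant $A$-bimodules, put
$$\bar f(y)=t_{(1)}f(S(t_{(2)})y)=t_{(2)}f(S^{-1}(t_{(1)})y).$$
The two expressions agree by (F6). The first is $H$-linear and right $A$-linear, and the second is left $A$-linear. If $f$ is a section of an equivariant map, so is $\bar f$. Since $A$ is separable, every short exact sequence of equivariant bimodules therefore splits.

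In particular, the bar resolution of $A$ splits equivariantly. So the $H$-linear Hochschild complex $\operatorname{Hom}_H(A^{\otimes\bullet},J)$ is exact in positive degrees. Choose an $H$-linear section $s$. The cocycle $s(b)s(c)-s(bc)$ is the coboundary of an $H$-linear map $\varphi$, and $s-\varphi$ is multiplicative. It is unital because $1$ is the only idempotent lifting $1$. ∎

*Proof of A(2) and B(4).* Now $B$ is finite-dimensional. Let $\mathfrak n$ be the intersection of its maximal $H$-ideals. We saw that every primitive ideal contains one of these, so $\mathfrak n$ is nilpotent. The algebra $B/\mathfrak n$ is a product of $H$-simple algebras, so it is semisimple by (F3).

Lemma 7.1 gives an equivariant algebra section $s:B/\mathfrak n\to B/\mathfrak n^2$. In $B/\mathfrak n^2$, the idempotents $e$ and $s(e)$ commute, because $e$ is central. Their difference $v$ is nilpotent and satisfies $v^3=v$. Hence $e=s(e)$.

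The image of $s$ is therefore a module subalgebra containing $e$, so $s$ is onto. This gives $\mathfrak n=\mathfrak n^2$, and so $\mathfrak n=0$. Thus
$$B\cong k\times\prod_{(A,a)\in\mathcal P}A,\qquad e\mapsto\big(0,(a)_{\mathcal P}\big),$$
and $B$ is semisimple. By Maschke's theorem for smash products [Mo, Theorem 7.4.2], $\Gamma$ is semisimple. So are $e\Gamma e$ and $eB$, and Proposition 3.1 gives the two product decompositions. Finally, summing over the simple $A\#H$-modules and using B(3),
$$\dim a(A\#H)a=\sum_N(\dim aN)^2=\Big(\frac{\dim aA}{\dim A}\Big)^2\dim A\cdot\dim H.\qquad∎$$

*Proof of A(3).* First let $k$ be algebraically closed of characteristic $p$. Choose an extraspecial group $P$ of order $p^3$, with centre $Z$, and a group $U$ of prime order different from $p$ that acts on $P$, trivially on $Z$ and without nontrivial fixed points on $P/Z$. For $p=2$, take $Q_8$ with an automorphism of order $3$. For odd $p$, take the Heisenberg group with an involution acting by $-1$ on $P/Z$. The conjugates of $U$ generate $E=P\rtimes U$, because $[P,U]=P$.

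Put $\Omega=E/ZU$. The stabilizer of $\omega\in\Omega$ is $Z\times U_\omega$ for a unique conjugate $U_\omega$ of $U$. A nontrivial element of $U_\omega$ fixes only $\omega$, so these conjugates meet pairwise trivially.

Choose a prime $\ell\ne p$, and let $V$ be the group of functions $\Omega\to\mu_\ell\subset k^\times$. Then $Z$ is central in $V\rtimes E$. Let $\epsilon_\omega\in kV$ be the primitive idempotent of the character $v\mapsto v(\omega)$, and put
$$a=\sum_{\omega\in\Omega}\epsilon_\omega\cdot\frac1{|U|}\sum_{u\in U_\omega}u\ \in\ k[V\rtimes E].$$
The summands indexed by $\omega$ are orthogonal idempotents. They commute with $V$ and are permuted by $E$. So $a$ is a central idempotent.

The support of $a$ lies in $\bigcup_\omega VU_\omega$, so it consists of $p'$-elements. It meets the coset $Vu$ for every nontrivial $u\in U_\omega$ and every $\omega$. Hence the subgroup $K$ generated by the support maps onto $E$. So $K$ contains a Sylow $p$-subgroup of $V\rtimes E$, and therefore contains $Z$.

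Put $G=K/Z$ and $H=k^G$. The $G$-grading makes $A=kK$ an $H$-module algebra. Distinct $p'$-elements have distinct images in $G$. So the nonzero homogeneous components of $a$ are scalar multiples of the individual elements of its support, and they generate $A$. Thus $A$ is a quotient of $B$, and $a(A\#H)a$ is a quotient of $H_{par}$.

Take $1\ne z\in Z$. It is central in $A$ and has trivial degree, so it is central in $A\#H$. Then $(z-1)a$ is a central nilpotent element of $a(A\#H)a$. It is nonzero because $a$ and $za$ have disjoint supports. So $H_{par}$ is not semisimple.

This finite-dimensional algebra is defined over the perfect field $\mathbb F_p$. It therefore has a nonzero nilpotent ideal over $\mathbb F_p$, and hence over every field of characteristic $p$. ∎

## 8. Applications

**Corollary 8.1.** *If $H$ is semisimple and cosemisimple, then $H_{par}$ is a semisimple weak Hopf algebra. The finite-dimensional partial $H$-modules form a multifusion category.*

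*Proof.* By [ABV1], $H_{par}$ is a Hopf algebroid over $A_{par}$. By Theorem A, $A_{par}$ is a finite product of matrix algebras, hence Frobenius-separable. A Hopf algebroid over such a base is a weak Hopf algebra [Sch]. The finite-dimensional modules of a semisimple weak Hopf algebra form a multifusion category [ENO]. ∎

**Corollary 8.2.** *Let $G$ be a finite group and $H=k^G$. The admissible pairs are the pairs $(k^\psi K,a)$, where $k^\psi K$ is a twisted group algebra of a subgroup $K\le G$, and $a$ is a nonzero central idempotent whose support generates $K$. Each isomorphism class of pairs contributes exactly $[G:K]$ simple partial modules, all of dimension $\dim(a\,k^\psi K)$.*

*Proof.* Here module algebras are $G$-graded algebras. By (∗), $A$ is a graded division algebra, so $A=k^\psi K$. The homogeneous components of $a$ generate $A$ exactly when the support generates $K$. The simple graded modules are the $[G:K]$ shifts of $A$. Now apply Theorem B. ∎

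Thus the 2-cocycles of the twisted theory are already needed to describe untwisted partial representations.

We next recall the construction of [BHSV]. Let $L=H^*$, so that right partial $L$-comodules are left partial $H$-modules. Let $a\in L$ be a nonzero idempotent that is central in the right coideal subalgebra $A$ it generates. Put $\bar L=L/LA^+$. For a simple right $\bar L$-comodule $W$, the space $W\,\square^{\bar L}La$ is a partial module, with $[h]y=(h\triangleright y)a$.

Conjecture A of [BHSV] says that these objects are simple. Their Conjecture B says that every finite-dimensional simple partial comodule arises in this way.

**Corollary 8.3.** *Conjecture A of [BHSV] holds for every finite-dimensional $L$. Their construction yields exactly the simple partial modules whose algebra $A$ has a one-dimensional representation. Their Conjecture B fails for the complex group algebra of the alternating group $\mathfrak A_4$.*

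*Proof.* Partial $H$-modules and partial $H^{cop}$-modules coincide, by the equivalence of the two forms of the axioms [ABCQV, Lemma 2.11]. We use Theorem B for $H^{cop}$. It lists the simple partial modules without repetition as $Na$, where $(A,a)\in\mathcal P$ and $N$ is a simple equivariant right $A$-module.

Let $A$ be a right coideal subalgebra of $L$. Then $A$ is $H$-simple, and $W\mapsto W\,\square^{\bar L}L$ is an equivalence from $\bar L$-comodules to equivariant right $A$-modules [Sk1, Theorem 6.1]. Moreover $W\,\square^{\bar L}La=(W\,\square^{\bar L}L)a$. So the construction gives precisely the simple modules for which $A$ embeds in $L$ as a module algebra.

Such an embedding gives a character of $A$, by restricting the counit. Conversely, a character $\chi$ gives the morphism $b\mapsto(h\mapsto\chi(h\triangleright b))$ into $L$. It is injective by $H$-simplicity.

Now let $z$ be the central involution of $SL_2(3)$, and put
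$$A=\mathbb C[SL_2(3)]/(z+1)\cong M_2(\mathbb C)^3.$$
This is a twisted group algebra of $\mathfrak A_4$, and it has no one-dimensional representation. A two-dimensional irreducible character of $SL_2(3)$ is nonzero on the elements of order $3$. So the support of the corresponding central idempotent $a\in A$ contains all 3-cycles, and it generates $\mathfrak A_4$. Hence $Aa$ is a four-dimensional simple partial comodule that the construction does not produce. ∎

Finally, we return to twisted partial actions. Call two symmetric twisted partial actions of $H$ on $k$ *cohomologous* if they are related by a partial coboundary as in [ABDP, Theorem 4.1]. By that theorem, this means that their crossed products are isomorphic comodule algebras.

**Corollary 8.4.** *If $H$ is semisimple or cosemisimple, there are finitely many cohomology classes of symmetric twisted partial actions of $H$ on $k$.*

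*Proof.* The crossed product $C=k\#_\omega H$ is finite-dimensional, and it is partially cleft over $C^{coH}=k$ [ABDP, Proposition 5.1]. So there are maps $\gamma,\gamma':H\to C$ such that, for all $b\in C$,
$$b_{(0)}\gamma'(b_{(1)})\in k,\qquad b=b_{(0)}\gamma'(b_{(1)})\gamma(b_{(2)}).$$
On a proper right ideal that is a subcomodule, the first expression vanishes. The second identity then shows that the ideal is zero. So $C$ is a division algebra in $\operatorname{Rep}H^*$, and Corollary 6.2 applies. ∎
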